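\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}

\title{Periodic points of equivariant maps beyond the stable range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\holim}{holim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\theoremstyle{definition}
\newtheorem{Ex}[Def]{Example}

\begin{document}

\begin{abstract}
For a discrete group $G$ acting properly and cocompactly on a smooth manifold $M$, we introduce a tower of obstructions to removing the $n$-periodic points from a family of $G$-maps of $M$. Its $k$-th stage tests a map on $k$ orbits of $G$ at a time. It refines the equivariant fixed point theory of the Fuller map.

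We prove that the tower converges to the space of $G$-maps without $n$-periodic points if all isotropy strata have dimension at least seven. Hence a finite stage is a complete obstruction for families over a base of any finite dimension. Neither a gap hypothesis nor a stable range is assumed.
\end{abstract}
\maketitle

\section{Introduction}

A self-map of a closed manifold with nonzero Lefschetz number has a fixed point. For a converse one needs the Nielsen number: in dimension at least three, a map with Nielsen number zero is homotopic to a fixed point free map~\cite{wecken}. Weber extended this converse to proper cocompact actions of a discrete group $G$. Under the standard gap hypotheses, a $G$-map can be made fixed point free if its generalized equivariant Lefschetz invariant vanishes~\cite[Theorem~6.2]{weber}.

Behind such results lies an exact statement. Removing the fixed points of $f\colon M\to M$ is the same as deforming the graph of $f$ off the diagonal, and this is a lifting problem~\cite[Lemma~10.1]{kw}. The statement holds equivariantly and for families over any base. Dimension and gap hypotheses are needed only to replace the lifting problem by an invariant of Lefschetz type.

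We look for the corresponding exact statement for periodic points. Equivariant Nielsen theory reaches them through the Fuller map~\cite{fuller}
\[
\Psi f\colon M^n\to M^n,\qquad (x_1,\dots,x_n)\mapsto \bigl(f(x_n),f(x_1),\dots,f(x_{n-1})\bigr),
\]
which commutes with cyclic permutations and whose fixed points correspond to those of $f^n$. This step loses information. A homotopy of $\Psi f$ may move the image of a point in a way which depends on the whole tuple, and two tuples containing that point may demand different moves.

We therefore define spaces $\cT_k$ of \emph{formal solutions}, which remove periodic orbits coherently from all sets of at most $k$ orbits of $G$. Each $\cT_k$ is a space of sections over a compact finite-dimensional space, so it is accessible to ordinary obstruction theory. Our main result is that nothing else is needed. If all isotropy strata of $M$ have dimension at least seven, then the space of $G$-maps without $n$-periodic points is weakly equivalent to the homotopy limit of the $\cT_k$ (Theorem~\ref{thmconv}). A family over a complex of any finite dimension can be freed of $n$-periodic points if and only if it has a formal deformation of a certain finite order (Theorem~\ref{thmmain}).

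An example shows that stages beyond the Fuller map are necessary. As an application, the higher homotopy groups of the space of maps without $n$-periodic points are finitely generated for closed simply connected manifolds of dimension at least seven.

This work was motivated by Klein and Williams~\cite{kw}, who introduced the equivariant Reidemeister trace of $\Psi f$ as an obstruction and left open how complete it is. Malkiewich and Ponto~\cite{mp} showed that it is complete for a single map, using a theorem of Jezierski~\cite{jezierski}. They conjectured the same for families over a base $B$ in the stable range $\dim B\leq \dim M-3$. L.~Williams~\cite{williams} showed that in families it is stronger than the Reidemeister traces of the iterates. For $n>1$ we know of no earlier converse, even conjectural, without a bound on $\dim B$.

For compact Lie groups the converse of the Lefschetz theorem under gap hypotheses is due to Fadell and Wong~\cite{fadell-wong}. Ferrario~\cite{ferrario} showed that their result fails without these hypotheses. We can do without them because formal solutions retain unstable information.

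Our tower is modelled on the manifold calculus of Weiss~\cite{weiss}, and Theorem~\ref{thmconv} is an analog of the convergence theorem for embeddings~\cite{gw,gk}. As there, convergence is deduced from a multiple disjunction theorem, and we use Goodwillie's higher Blakers--Massey theorem~\cite{calc2}. Changing a map only near the trace of the unwanted points is the idea of Hatcher and Quinn~\cite{hq}. The iterated enlargement of this trace in Section~\ref{sec3} is inspired by sunny collapsing~\cite{hudson,thesis}.

We do not know whether the bound seven is optimal. Our bound on the required order is crude, and we do not examine which stage suffices in the stable range.

The sections are arranged as follows. Section~\ref{sec2} defines formal solutions and compares them with the Fuller map. In Section~\ref{sec3} we combine several homotopies, each removing some periodic orbits, into one map. This is possible in the absence of certain defects, whose codimension is estimated in Section~\ref{sec4}. Section~\ref{sec5} derives the disjunction theorem, and Section~\ref{sec6} contains the main theorems.

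\section{Formal Solutions}\label{sec2}

Throughout, $G$ is a discrete group and $M$ is a cocompact proper smooth $G$-manifold of dimension $m$ without boundary. We fix an invariant Riemannian metric and an integer $n\geq1$. We write $O=M/G$, and $\bar x\in O$ for the orbit of $x$. Let $\cE$ be the space of $G$-maps $M\to M$ with the uniform topology. Let $\cF\subseteq\cE$ consist of the maps $f$ such that $f^n$ has no fixed point.

\begin{Def}
A \emph{test} is a point of $Y=M^n/(G\times\Z/n)$. The \emph{positions} of the test $(x_a)_{a\in\Z/n}$ are the points $\bar x_a\in O$. For $C\subseteq O$, let $Y(C)$ be the set of tests all of whose positions lie in $C$. A map $f\in\cE$ \emph{avoids} $Y'\subseteq Y$ if no test in $Y'$ satisfies $f(x_a)=x_{a+1}$ for all $a$.
\end{Def}

The $n$-periodic orbits of a compact family of maps form a compact subset of $Y$, since an orbit is determined by its first point. In particular, avoiding a closed set is an open condition.

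A \emph{weight} of order $k$ is a function $w\colon O\to[0,1]$ which is nonzero at no more than $k$ points. The points of $w^{-1}(1)$ are called \emph{active}. We topologize the set $\cW_k$ of these weights by the Hausdorff distance between the sets $\{(o,t)\in O\times[0,1]\mid t\leq w(o)\}$. It is a compact quotient of $(O\times[0,1])^k$, and the pointwise maximum of weights is continuous. The indicator function of a finite set $C$ is written $\one_C$.

\begin{Def}\label{defformal}
A \emph{formal solution} of order $k$ is a continuous map $\varphi\colon\cW_k\to\cE$ such that $\varphi_w$ avoids $Y(w^{-1}(1))$ for every $w$. The space of formal solutions of order $k$ is denoted by $\cT_k$.
\end{Def}

We regard $\cF$ as the subspace of constant maps. Restriction gives a tower
\[
\cF\to\cdots\to\cT_2\to\cT_1\to\cT_0=\cE .
\]
The condition on $\varphi_w$ involves only its values on finitely many orbits, and no condition relates different weights. Thus $\cT_k$ is the space of sections of an open subset of $\cW_k\times\cE$.

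The group of $G$-homeomorphisms of $M$ acts on the tower by conjugation. Given a bundle over $B$ with fiber $M$ and this structure group, a \emph{family} of $G$-maps is a section $f$ of the associated bundle with fiber $\cE$. A \emph{formal deformation} of $f$ of order $k$ is a lift of $f$ to the associated bundle with fiber $\cT_k$.

\begin{Prop}\label{propnec}
If $f$ is homotopic over $B$ to a family without $n$-periodic points, then it has formal deformations of all orders. If $f$ has a formal deformation of order $n$, then $\Psi f$ is $(G\times\Z/n)$-homotopic over $B$ to a fixed point free map.
\end{Prop}

\begin{proof}
Given a homotopy $f_t$ which ends in $\cF$, put $\varphi_w=f_{\max w}$. For the second claim let $C(x)$ be the set of positions of $x\in M^n$, and use the homotopy $x\mapsto\bigl(\varphi_{t\one_{C(x)}}(x_{a-1})\bigr)_a$.
\end{proof}

So a formal deformation of order $n$ kills all equivariant Lefschetz invariants of the Fuller map. The following example shows that one cannot stop at this stage. It is not used later.

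\begin{Ex}
Let $G=\Z^d$ act on $M=\R^d$ by translations, with $d\geq3$ odd, and let $n=2$. For $\varphi\in\cT_2$ write $\varphi_w=\id+h_w$ with $h_w\colon O\to\R^d$, and put
\[
F_\varphi(x)=\bigl(h_w(\bar0)-x,\;h_w(\bar0)+h_w(\bar x)\bigr),\qquad w=\one_{\{\bar0,\bar x\}}.
\]
A zero of $F_\varphi$ would give an orbit $0\mapsto x\mapsto0$ of $\varphi_w$. So $F_\varphi/|F_\varphi|$ is a map $\R^d\to S^{2d-1}$ which approaches $(-x/|x|,0)$ at infinity. Such maps form a space equivalent to $\Omega^dS^{2d-1}$. The generator of its cohomology in degree $d-1$ pulls back to a class $\beta\in H^{d-1}(\cT_2)$. For $f\in\cF$, the map $F_f$ is linearly homotopic to $x\mapsto(f(0)-x,f^2(0))$. Up to homotopy this depends only on $f^2(0)\in\R^d\setminus0$. Hence $\beta^2$ vanishes on $\cF$.

It does not vanish on $\cT_2$. Choose $v\neq0$, a vector $c$ with $2c\notin\Z^d$, and a very small disc $D\subset\R^d$ about $0$. Take a small sphere about $(c,-c)$ in $(\R^d\setminus0)^2$, joined to $(v,v)$ by a generic arc. Let $g_1$ be a map of $S^{d-1}\times D$ which wraps once around this sphere and equals $(v,v)$ on $S^{d-1}\times\partial D\cup\{*\}\times D$. Relative to that subspace, there is a homotopy $g_t$ in $(\R^d\setminus0)^2$ which starts at the constant map.

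For $\sigma\in S^{d-1}$ define $\varphi$ as follows. Suppose $w$ has support $\{\bar y,\overline{y+c+\xi}\}$ with $\xi\in D$, and let $t$ be its smaller value there. Let $h_w$ take the pair of values $g_t(\sigma,\xi)$ at these two points, and interpolate to $v$ by bump functions. For all other $w$ put $h_w=v$. This is a formal solution, because $g_1$ misses the points $(c+\xi+e,-c-\xi-e)$ for $e\in\Z^d$.

The degree of $F_\varphi$ has one contribution at $x=c+\xi$ and one at $x=-c-\xi$. They differ by reflecting $\xi$ and by interchanging two copies of $\R^d$, so they agree. Thus $\beta$ has the value $\pm2$ on our sphere. Using two different vectors $c$ at once, we get a family over $S^{d-1}\times S^{d-1}$ on which $\beta^2=\pm8$. Therefore $\cF\to\cT_2$ is not a weak equivalence. Note that $F_\varphi$ involves only the deformed Fuller map.
\end{Ex}

The converse of the first part of Proposition~\ref{propnec} will be proved under the following assumption.

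\begin{Def}
We say that $M$ satisfies the \emph{dimension hypothesis} if for every $x\in M$ the component of $M^{G_x}$ containing $x$ has dimension at least $7$.
\end{Def}

\section{Realization on Thin Sets}\label{sec3}

Classically, fixed points are cancelled by carrying out a homotopy only near an arc. To cancel a periodic orbit one has to do this near each of its points, and the cut-off functions at these points need not agree. We must therefore control orbits in which every point uses a different member of the homotopy. To keep them few, we move one point at a time.

\begin{Def}
A compact set $Y'\subseteq Y$ is \emph{separated} if there are disjoint open sets $D_1,\dots,D_r\subseteq O$ such that every test in $Y'$ has exactly $r$ positions, one in each $D_b$.
\end{Def}

In this and the next two sections we fix a closed set $Y_0\subseteq Y$ and pairwise disjoint separated sets $Y_1,\dots,Y_N$. The latter may meet $Y_0$. We write $[N]=\{1,\dots,N\}$.

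Let $\Sigma$ consist of $N$ copies of $[0,1]$, called \emph{legs}, glued together at $0$. Its points are called \emph{times}. Let $Z$ be a locally compact metric space and let $f\colon Z\times\Sigma\to\cE$ be continuous. A \emph{cycle} at $z\in Z$ is a sequence $(x_a,u_a)_{a\in\Z/n}$ in $M\times\Sigma$ with
\[
f_{z,u_a}(x_a)=x_{a+1}\quad\text{for all }a.
\]
It \emph{lies over} the test $(x_a)$. For $z$ in a compact set, the cycles form a compact set modulo $G$.

Fix an integer $L\geq1$. Let $i\in[N]$, and let $D_1,\dots,D_r$ belong to $Y_i$. An \emph{$i$-cycle} is a cycle over $Y_i$ whose times lie in the $i$-th leg and depend only on the positions. Its times thus form a vector in $[0,1]^r$. Let
\[
(0,\dots,0)=\sigma^0,\ \sigma^1,\ \dots,\ \sigma^{rL}=(1,\dots,1)
\]
be obtained by raising the coordinates by $1/L$, one at a time, in cyclic order. Let $b(s)$ be the coordinate raised between $\sigma^{s-1}$ and $\sigma^s$. An $i$-cycle is a \emph{staircase cycle} if its vector of times lies on the polygonal path through these points.

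\begin{Def}
The family $f$ is \emph{admissible} if for all $z\in Z$ and $i\in[N]$:
\begin{itemize}
\item[(A1)] $f_{z,0}$ avoids $Y_0$;
\item[(A2)] $f_{z,u}$ avoids $Y_i$ when $u$ is the free end of the $i$-th leg;
\item[(A3)] no staircase $i$-cycle at $z$ lies over $Y_0$.
\end{itemize}
\end{Def}

Let $f$ be admissible. We define sets $A^i_s(z)\subseteq O$ by downward induction, starting with $A^i_{rL+1}(z)=\emptyset$. An $i$-cycle at $z$ has \emph{stage} $s$ if
\begin{itemize}
\item its position in $D_{b(s)}$, called its \emph{front}, has a time in $[\sigma^{s-1}_{b(s)},\sigma^s_{b(s)}]$, and
\item for $b\neq b(s)$, its position in $D_b$ has time $\sigma^s_b$ or lies in $A^i_{s+1}(z)$.
\end{itemize}
Let $A^i_s(z)$ be the union of $A^i_{s+1}(z)$ and the fronts of the $i$-cycles of stage $s$. Put $A^i(z)=A^i_1(z)$. By induction the set $\{(z,o)\mid o\in A^i_s(z)\}$ is closed in $Z\times O$. If there is no staircase $i$-cycle at $z$, then $A^i(z)$ is empty.

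It is enough to carry out the $i$-th homotopy near $A^i$.

\begin{Lem}\label{lemthin}
Let $Q$ be a compact metric space and let $\zeta\colon Q\to Z$ be a map. For every neighborhood $U$ of $\{(q,o)\mid o\in A^i(\zeta(q))\}$ in $Q\times O$ there is a map $\theta$ from $Q\times O$ to the $i$-th leg, supported in $U$, such that all maps $x\mapsto f_{\zeta(q),\theta(q,\bar x)}(x)$ avoid $Y_i$.
\end{Lem}

\begin{proof}
Put $D=D_1\cup\dots\cup D_r$ and $A_s=\{(q,o)\mid o\in A^i_s(\zeta(q))\}$. This is a compact subset of $Q\times D$. Call a map $\theta\colon Q\times D\to[0,1]$ \emph{good} if no $i$-cycle at any $\zeta(q)$ has time $\theta(q,o)$ at each of its positions $o$. We prove the following by downward induction on $s$. For every neighborhood $U$ of $A_{s+1}$ in $Q\times D$ there is a good map which, outside a compact subset of $U$, equals $\sigma^s_b$ on each $Q\times D_b$. For $s=rL$ we take $\theta=1$, by (A2). The case $s=0$ gives the lemma after extension by zero.

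Assume the claim for $s\geq 1$, and put $b_0=b(s)$. Let $U$ be an open neighborhood of $A_s$, and let $U'\subseteq U$ be a compact one. There is a neighborhood $U''\subseteq U'$ of $A_{s+1}$ with the following property.
\begin{itemize}
\item[$(*)$] Suppose that the position of an $i$-cycle in $D_{b_0}$ has a time in $[\sigma^{s-1}_{b_0},\sigma^s_{b_0}]$, and that for $b\neq b_0$ its position in $D_b$ has time $\sigma^s_b$ or lies in $U''$. Then its position in $D_{b_0}$ lies in $U'$.
\end{itemize}
Otherwise we could let $U''$ shrink and obtain, in the limit, a cycle of stage $s$ whose front is not interior to $U'$.

Let $\theta$ be given by the claim for $s$ and $U''$. Choose $\rho\colon Q\times D\to[0,1]$ with compact support in $U$ and equal to $1$ on $U'$. Put $\theta'=\theta-(1-\rho)/L$ on $Q\times D_{b_0}$, and $\theta'=\theta$ elsewhere. Consider an $i$-cycle with times $\theta'$. If its position in $D_{b_0}$ lies in $U'$, then its times are given by $\theta$, which is impossible. If not, then $\theta=\sigma^s_{b_0}$ at this position, and the cycle contradicts $(*)$. So $\theta'$ is good, and it proves the claim for $s-1$.
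\end{proof}

The modifications for different $i$ may interfere with each other, and they may create orbits in $Y_0$. We give these events a name.

\begin{Def}
Let $T\subseteq[N]$ and $z\in Z$. A \emph{$T$-cycle} is a cycle at $z$ in which each entry $(x_a,u_a)$ either has $u_a=0$, or has $u_a$ in the $i$-th leg and $\bar x_a\in A^i(z)$ for some $i\in T$. A \emph{$T$-defect} at $z$ is
\begin{itemize}
\item[(a)] a point of $A^i(z)\cap A^j(z)$ with distinct $i,j\in T$, or
\item[(b)] a $T$-cycle which has a position in $A^i(z)$ for some $i\in T$, and which lies over $Y_j$ for some $j\in\{0,1,\dots,N\}$ with $j\neq i$.
\end{itemize}
The set of $z$ without a $T$-defect is denoted by $X(T)$.
\end{Def}

We regard a defect of type (a) as its own only position. A defect \emph{meets} $A^i$ if one of its positions lies in $A^i(z)$. The sets $X(T)$ are open, and they decrease as $T$ grows. A $T$-defect which does not meet $A^i$ is a $(T\setminus\{i\})$-defect.

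\begin{Prop}\label{propreal}
Let $Q$ be a compact metric space with closed subsets $Q_1,\dots,Q_N$, and put $T(q)=\{i\mid q\in Q_i\}$. Let $\zeta\colon Q\to Z$ satisfy $\zeta(q)\in X(T(q))$ for all $q$. Then there is a map $g\colon Q\to\cE$ such that $g_q$ avoids $Y_0$ and all $Y_i$ with $i\in T(q)$.

Suppose that $Q'\subseteq Q$ is closed and that $A^i(\zeta(q))=\emptyset$ for all $q\in Q'$ and $i\in T(q)$. Then we can arrange that $g_q=f_{\zeta(q),0}$ for $q\in Q'$.
\end{Prop}

\begin{proof}
The sets $K_i=\{(q,o)\mid q\in Q_i,\ o\in A^i(\zeta(q))\}$ are compact and miss $Q'\times O$. They are pairwise disjoint, since there are no defects of type (a). Choose disjoint neighborhoods $U_i$ of the $K_i$ which miss $Q'\times O$. Apply Lemma~\ref{lemthin} over $Q_i$, and extend the resulting map to a map $\theta_i$ on $Q\times O$ supported in $U_i$. The $\theta_i$ combine to a map $\theta\colon Q\times O\to\Sigma$. Put $g_q(x)=f_{\zeta(q),\theta(q,\bar x)}(x)$.

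Suppose that $g_q$ has a periodic orbit in $Y_j$, where $j=0$ or $j\in T(q)$. By (A1) or by the choice of $\theta_j$, one of its positions lies in $U_i$ for some $i\neq j$. If this happens for arbitrarily small neighborhoods, we pass to a convergent subsequence with $i$ and $j$ fixed. The limit is a $T(q)$-cycle over $Y_j$, at some $\zeta(q)$ with $i\in T(q)$, which has a position in $A^i(\zeta(q))$. This is a defect of type (b), contrary to the assumption.
\end{proof}

\section{The Codimension of Defects}\label{sec4}

Periodic points cannot be removed by general position, because an orbit has as many unknowns as equations. A defect is different. It forces two cycles through a common position, and this gives more equations than unknowns.

For $\emptyset\neq T\subseteq T'\subseteq[N]$, let $Z(T,T')$ be the set of those $z$ at which, for each $i\in T$, some $T'$-defect meets $A^i$. This set is closed. Put
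\[
c(T)=\max\{4,\,2|T|\}.
\]

A finite collection of cycles at $z$ defines a directed graph. Its vertices are the positions. Its edges are the distinct pairs $(\bar x_a,u_a)$, such an edge running from $\bar x_a$ to $\bar x_{a+1}$. We call an edge \emph{free} if its time is not a multiple of $1/L$. We write $\varepsilon$ for the number of edges minus the number of vertices, and $\nu$ for the number of free edges.

\begin{Lem}\label{lemgraph}
If $z\in Z(T,T')$, then there is a collection of cycles at $z$ with
\[
7\varepsilon-\nu\geq c(T).
\]
Its size is bounded in terms of $n$, $N$ and $L$.
\end{Lem}

\begin{proof}
For each $i\in T$ choose a $T'$-defect which meets $A^i$. Whenever a position of one of these defects lies in $A^j(z)$ with $j\in T'$, choose a $j$-cycle of some stage with this front. Continue recursively: whenever a position of a chosen $j$-cycle of stage $s$, other than its front, lies in $A^j_{s+1}(z)$, choose a $j$-cycle of higher stage with this front. We call the cycles so chosen \emph{witnesses}. Our collection consists of the witnesses and the chosen defects of type (b). Its size is bounded as claimed. Let $\gamma$ be the number of components of its graph.

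1) We show that $\varepsilon\geq\gamma\geq1$. Every vertex has an outgoing edge. So it suffices to show that the connected graph formed by one defect and its witnesses has a vertex with two outgoing edges. If not, then the time is a function of the position. Two cycles with a common position then agree up to $G\times\Z/n$, so all these cycles lie over the same test. For type (a), this test lies in $Y_i\cap Y_j=\emptyset$. For type (b), it lies in $Y_i\cap Y_j$ with $j\neq i$, hence in $Y_i\cap Y_0$. But among the $i$-cycles witnessing this defect, one of highest stage is a staircase cycle. This contradicts (A3).

2) List the cycles in the following order. First come those all of whose times are $0$, then the remaining witnesses by decreasing stage, and then the remaining defects. Every free edge of a cycle starts either at its front, if it has one, or at a vertex of an earlier cycle. Build the graph in this order. Call a cycle \emph{new} if it adds an edge, and let $g$ be the number of new cycles.

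Suppose that a new cycle meets $l\geq0$ of the existing components. In each of them it contributes a new edge starting at an old vertex. Every new vertex is the start of a new edge. So $\varepsilon$ grows by at least the number of new edges starting at old vertices, which is at least $l$. The number of components changes by $1-l$. Hence $g\leq\varepsilon+\gamma$. Also, the number of free edges added exceeds the growth of $\varepsilon$ by at most one, which accounts for the front. Hence
\[
\nu\leq\varepsilon+g\leq2\varepsilon+\gamma.
\]

3) We show that $|T|\leq g$. For $i\in T$, some witness is an $i$-cycle. Suppose that one such witness has all times $0$. Two cycles with all times $0$ are disjoint or agree up to $G\times\Z/n$. So the first listed cycle which agrees with this witness is new, and it lies over $Y_i$. Otherwise, the first listed witness which is an $i$-cycle has a nonzero time in the $i$-th leg. No earlier cycle has such a time, so this witness is new. Since the $Y_i$ are disjoint, we have found $|T|$ different new cycles.

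Altogether $7\varepsilon-\nu\geq5\varepsilon-\gamma\geq2(\varepsilon+\gamma)\geq\max\{4,2|T|\}$.
\end{proof}

We now enlarge the parameter space so that general position applies. Let $Z_0$ be a compact polyhedron in a Euclidean space. Let $f\colon Z_0\times\Sigma\to\cE$ be admissible, and assume that on each leg it is the restriction of a smooth family of smooth maps.

Choose finitely many smooth invariant functions on $M$ which separate the orbits. Together with the coordinates of the legs they embed $\Sigma\times O$ in a Euclidean space. Choose also invariant vector fields $V_1,\dots,V_e$ which span $T_xM^{G_x}$ at every $x$. Both are obtained from polynomials on slices, by averaging and by a partition of unity. Consider $e$-tuples $\alpha=(\alpha_1,\dots,\alpha_e)$ of polynomials on our Euclidean space. We bound their degree by the largest number of edges allowed in Lemma~\ref{lemgraph}. Put
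\[
f_{(z_0,\alpha),u}(x)=\exp_y\Bigl(\sum_l\alpha_l(u,\bar x)V_l(y)\Bigr),\qquad y=f_{z_0,u}(x).
\]
These are $G$-maps. By compactness they form an admissible family over $Z=Z_0\times\mathbb{B}$, where $\mathbb{B}$ is a sufficiently small open ball about $\alpha=0$. We call it the \emph{perturbed family}.

\begin{Prop}\label{propcodim}
Let $M$ satisfy the dimension hypothesis, and consider the perturbed family. Every map from a compact polyhedron of dimension less than $c(T)$ to $Z$ can be approximated by maps which miss $Z(T,T')$.
\end{Prop}

\begin{proof}
Approximate the map by a piecewise linear one, and translate its $\mathbb{B}$-component by a small vector $\alpha'$. We show that almost every $\alpha'$ will do.

Along a cycle the isotropy groups increase, so they are all equal. Each vertex $v$ of a graph of cycles lies in an isotropy stratum of $O$, which is a manifold of dimension $d(v)\geq7$ near $v$. Fix an open simplex of the polyhedron and a graph as in Lemma~\ref{lemgraph}. Fix also the strata of the vertices, the times of the edges which are not free, and the legs of the free edges. There are finitely many such choices.

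The remaining unknowns are a point of the simplex, the vertices and the free times. They range over a manifold of dimension at most
\[
c(T)-1+\sum_vd(v)+\nu.
\]
An edge ending at $v$ imposes an equation with values in the stratum of $v$, that is, $d(v)$ real equations. Every vertex has an incoming edge. So there are at least $\sum_vd(v)+7\varepsilon$ equations.

The edges are distinct points of $\Sigma\times O$, so our polynomials take arbitrary values on them. By the choice of the $V_l$, the system of equations is a submersion in $\alpha'$ at each solution. Since $c(T)-1+\nu<7\varepsilon$, Sard's theorem shows that for almost every $\alpha'$ there is no solution.
\end{proof}

\section{Disjunction Property}\label{sec5}

We show that the conditions of avoiding $Y_1,\dots,Y_N$ interact only weakly: in a range of dimensions, it is enough to satisfy boundedly many of them at a time. We prove this first for the absence of defects, and then transfer it by Proposition~\ref{propreal}.

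A cube of spaces is \emph{$k$-cartesian} if the map from its initial vertex to the homotopy limit of the other vertices is $k$-connected. It is \emph{$k$-cocartesian} if the map from the homotopy colimit of the other vertices to its terminal vertex is $k$-connected.

\begin{Thm}[Goodwillie {\cite[Theorem~2.5]{calc2}}]\label{thmbm}
Let $\cX$ be a cube of spaces indexed by the subsets of a finite nonempty set $T'$. Suppose that for each nonempty $T\subseteq T'$ the face $\{\cX(U)\}_{U\subseteq T}$ is $k(T)$-cocartesian, where $k(T)$ is monotone in $T$. Then $\cX$ is $k$-cartesian, where $k$ is the minimum of $1-|T'|+\sum_lk(T_l)$ over all partitions $\{T_l\}$ of $T'$ into nonempty sets.
\end{Thm}

Let $W_K=W_K(N)$ be the set of $w\in[0,1]^N$ with at most $K$ nonzero coordinates. It is a contractible cubical complex of dimension at most $K$. Put $T(w)=\{i\mid w_i=1\}$.

\begin{Lem}\label{lemdefects}
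Let $M$ satisfy the dimension hypothesis, and consider a perturbed family over $Z$. Let $P_K$ be the space of maps $\xi\colon W_K\to Z$ with $\xi(w)\in X(T(w))$ for all $w$. Let $P'_K$ be the subspace of maps into $X([N])$. Then $(P_K,P'_K)$ is $j$-connected for $K\geq2j$.
\end{Lem}

\begin{proof}
1) Fix a nonempty $T'\subseteq[N]$, and put $\cX(U)=X(T'\setminus U)$ for $U\subseteq T'$. Let $\emptyset\neq T\subseteq T'$. Delete $Z(T,T')$ from all spaces of the face $\{\cX(U)\}_{U\subseteq T}$. By Proposition~\ref{propcodim}, this changes each of them by a $(c(T)-1)$-connected map.

The complement of $Z(T,T')$ is covered by the open sets $Z_i$, for $i\in T$, on which no $T'$-defect meets $A^i$. Over any open subset of $Z_i$ the spaces $\cX(U)$ and $\cX(U\cup\{i\})$ coincide, so the face is homotopy cocartesian there. A map is a weak equivalence if it is one over the members of an open cover and over their finite intersections~\cite{may}. Hence the face is homotopy cocartesian after the deletion, and $(c(T)-1)$-cocartesian before it. We have $c(T)-1\geq\lceil3|T|/2\rceil$. By Theorem~\ref{thmbm}, the cube $\cX$ is $(1+\lceil|T'|/2\rceil)$-cartesian.

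2) The complex $W_k$ is obtained from $W_{k-1}$ by attaching the cubes $[0,1]^{T'}$ with $|T'|=k$ along their faces through $0$. The maps on $[0,1]^{T'}$ with $\xi(w)\in X(T(w))$ form a space equivalent to $X(T')$, since we can move $w$ linearly to the vertex opposite to $0$. Such maps on the union of the faces through $0$ form the usual cubical model of $\holim_{U\subsetneq T'}X(U)$. Restriction from the first space to the second is a Serre fibration, and by 1) it is $(1+\lceil k/2\rceil)$-connected. The map $P_k\to P_{k-1}$ is a pullback of the product of these fibrations. So $P_N\to P_K$ is $j$-connected if $2j\leq K\leq N$, and $P_K=P_N$ if $K\geq N$. Finally, the constant maps give equivalences from $X([N])$ to $P_N$ and to $P'_K$.
\end{proof}

\begin{Thm}\label{thmdisj}
Let $M$ satisfy the dimension hypothesis. Let $Y_0\subseteq Y$ be closed, and let $Y_1,\dots,Y_N$ be pairwise disjoint separated sets. Let $\cP_K$ be the space of maps $\varphi\colon W_K\to\cE$ such that $\varphi_w$ avoids $Y_0$ and all $Y_i$ with $w_i=1$. Let $\cP'_K$ be the subspace where every $\varphi_w$ avoids $Y_0\cup\dots\cup Y_N$. Then $(\cP_K,\cP'_K)$ is $j$-connected for $K\geq\max\{1,2j\}$.
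\end{Thm}

\begin{proof}
It suffices to compress a map $\varphi\colon(D^j,\partial D^j)\to(\cP_K,\cP'_K)$, where $D^j$ is a cube. All conditions are open. So after a small homotopy of pairs we may assume that $\varphi$ is the restriction to $Z_0=D^j\times W_K$ of a smooth family of smooth $G$-maps.

For $w\in W_K$ and $i\in[N]$, let $\gamma_i(w,\cdot)$ be the path in $W_K$ which first scales all coordinates other than $w_i$ down to $0$ and then raises $w_i$ to $1$. We parametrize it smoothly. For $u$ in the $i$-th leg put
\[
f_{(p,w),u}=\varphi(p)_{\gamma_i(w,u)}.
\]
All these maps avoid $Y_0$, and the one at the end of the leg avoids $Y_i$. If $w_i=1$ or $p\in\partial D^j$, then all maps along the leg avoid $Y_i$.

As $L\to\infty$, any limit of staircase cycles has a constant time. So for large $L$ the family is admissible, and there is no staircase $i$-cycle at $(p,w)$ if $w_i=1$ or $p\in\partial D^j$. We pass to the perturbed family over $Z=Z_0\times\mathbb{B}$ and obtain
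\begin{equation}\label{eqempty}
A^i(p,w,0)=\emptyset\qquad\text{if }w_i=1\text{ or }p\in\partial D^j.
\end{equation}

By \eqref{eqempty}, the inclusion $(p,w)\mapsto(p,w,0)$ defines a map $(D^j,\partial D^j)\to(P_K,P'_K)$. Lemma~\ref{lemdefects} deforms it into $P'_K$, relative to $\partial D^j$. We regard this homotopy as a map $\zeta\colon Q\to Z$, where $Q=D^j\times W_K\times[0,1]$ has coordinates $(p,w,t)$. Put
\[
Q_i=\{w_i=1\}\cup\{t=1\}\cup\{p\in\partial D^j\},\qquad Q'=\{t=0\}\cup\{p\in\partial D^j\}.
\]
The hypotheses of Proposition~\ref{propreal} hold, those on $Q'$ by \eqref{eqempty}. The resulting map $Q\to\cE$ is a homotopy in $\cP_K$, relative to $\partial D^j$, from $\varphi$ to a map into $\cP'_K$.
\end{proof}

\section{The Converse for Periodic Points}\label{sec6}

We cover the space of tests by small sets, grouped into boundedly many families of disjoint ones. We then apply Theorem~\ref{thmdisj} to one family after another. Each application uses up part of the order of a formal solution.

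Let $C_1,\dots,C_I\subseteq O$ be closed sets whose interiors cover $O$. For $v\in[0,1]^I$ let $Y[v]=Y\bigl(\bigcup_{v_l=1}C_l\bigr)$. A \emph{$k$-system} is a map $\psi\colon D^j\times W_k(I)\to\cE$ with two properties: $\psi(p,v)$ avoids $Y[v]$, and for $p\in\partial D^j$ it lies in $\cF$ and does not depend on $v$. We say that $\psi$ avoids a set of tests if all its values do. Homotopies of systems are taken relative to $\partial D^j$.

\begin{Lem}\label{lemstep}
Let $M$ satisfy the dimension hypothesis, and let $Y'\subseteq Y$ be closed. Let $Y_1,\dots,Y_N$ be pairwise disjoint separated sets with $Y_i\subseteq Y[v^i]$, where $v^i\in\{0,1\}^I$ has at most $n$ nonzero coordinates. Let $k\geq1$ and $K+j\geq(2n+1)(k+j)$. Then the restriction to order $k$ of a $K$-system avoiding $Y'$ is homotopic, through $k$-systems avoiding $Y'$, to one which avoids $Y'\cup Y_1\cup\dots\cup Y_N$.
\end{Lem}

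\begin{proof}
Let $\psi$ be the system, and put $K'=2(j+k)$, so that $k+nK'\leq K$. For $v\in W_k(I)$ and $w\in W_{K'}(N)$ define
\[
\varphi(p,v)_w=\psi\bigl(p,\max\{v,w_1v^1,\dots,w_Nv^N\}\bigr),
\]
the maximum being taken coordinatewise. Then $\varphi(p,v)$ lies in the space $\cP_{K'}$ formed with $Y_0=Y'\cup Y[v]$. It lies in $\cP'_{K'}$ for $p\in\partial D^j$.

The cells of $D^j\times W_k(I)$ have dimension at most $j+k$. The set $Y[v]$ is constant on each open cell, and it can only grow on the faces of that cell. So the spaces $\cP_{K'}$ and $\cP'_{K'}$ belonging to a face are contained in those belonging to the cell. By Theorem~\ref{thmdisj} and homotopy extension, we can deform $\varphi$ into the spaces $\cP'_{K'}$, one cell at a time. Evaluation at $w=0$ gives the required homotopy.
\end{proof}

\begin{Thm}\label{thmconv}
Let $G$ be discrete, and let $M$ be a cocompact proper smooth $G$-manifold of dimension $m$ which satisfies the dimension hypothesis. Put
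\[
c_0=(m+2)(2n+1)^{n(nm+1)}.
\]
Let $j\geq0$, $k\geq1$ and $K\geq c_0(j+k)$. Then every map $(D^j,\partial D^j)\to(\cT_K,\cF)$, when restricted to $\cT_k$, is homotopic relative to $\partial D^j$ to a map into $\cF$. Consequently
\[
\cF\longrightarrow\holim_k\cT_k
\]
is a weak homotopy equivalence.
\end{Thm}

\begin{proof}
1) We pass to a finite cover of $O$. Let $\varphi$ be the given map. By compactness there is $\eta>0$ such that no $\varphi(p)_w$ has an $n$-periodic orbit all of whose positions are within $\eta$ of $w^{-1}(1)$. Since $\dim O\leq m$, we can choose closed sets $C_1,\dots,C_I$ of diameter less than $\eta$ and functions $\chi_l\colon O\to[0,1]$ supported in $C_l$, such that at every point some $\chi_l$ equals $1$ and at most $m+1$ of them are nonzero. Choose $o_l\in C_l$, and put $\hat v=\max_lv_l\one_{\{o_l\}}$. Then $\psi(p,v)=\varphi(p)_{\hat v}$ is a $K$-system.

Put $k'=k(m+1)$, and define $\kappa\colon\cW_k\to W_{k'}(I)$ by $\kappa(w)_l=\max_ow(o)\chi_l(o)$. Every active point of $w$ lies in some $C_l$ with $\kappa(w)_l=1$. So composition with $\kappa$ turns $k'$-systems into maps $(D^j,\partial D^j)\to(\cT_k,\cF)$. Applied to $\psi$, it gives a map homotopic to the restriction of $\varphi$. Indeed, we can evaluate $\varphi$ along the path of weights
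\[
w\;\rightsquigarrow\;\max\{w,\widehat{\kappa(w)}\}\;\rightsquigarrow\;\widehat{\kappa(w)},
\]
first scaling $\widehat{\kappa(w)}$ up and then scaling $w$ down. These weights have order at most $k+k'\leq K$. It therefore suffices to deform the restriction of $\psi$ to order $k'$ into a system which avoids $Y$. Such a system takes values in $\cF$, and contracting $W_{k'}(I)$ makes it independent of $v$.

2) Let $Y^{(r)}$ be the closed set of tests for which the sequence $(\bar x_a)$ has a period $\leq r$. Thus $Y^{(0)}=\emptyset$ and $Y^{(n)}=Y$. Suppose that we have reached a system which avoids $Y^{(r-1)}$. The $n$-periodic orbits of its values which lie in $Y^{(r)}$ form a compact set. In each of them $\bar x_{a+1}$ is determined by $\bar x_a$, so $\bar x_1,\dots,\bar x_r$ are distinct and repeat with period $r$. Choose a compact neighborhood $Y^*$ of this set in $Y^{(r)}$ which consists of tests with the same property. The system avoids the closed set
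\[
Y'=Y^{(r-1)}\cup\overline{Y^{(r)}\setminus Y^*}.
\]

Every sufficiently small compact subset of $Y^*$ is separated, and it lies in $Y[v]$ for some $v\in\{0,1\}^I$ with at most $n$ nonzero coordinates. Since $\dim Y^*\leq nm$, there are arbitrarily fine finite closed covers of $Y^*$ which split into $nm+1$ families of pairwise disjoint sets~\cite{ostrand}. We apply Lemma~\ref{lemstep} to these families in turn, each time adding the family to $Y'$. This gives a system of lower order which avoids $Y^{(r)}$.

After at most $n(nm+1)$ applications of the lemma, the system avoids $Y$. The order suffices, because $K+j\geq(2n+1)^{n(nm+1)}(k'+j)$.

3) Consider the homotopy fibers of the maps $\cF\to\cT_k$ over a point of the homotopy limit. By what we have shown they are nonempty, and every sphere in the $K$-th fiber becomes null-homotopic in the $k$-th for $K$ large. So the towers of their homotopy groups and sets of components are pro-trivial. By the Milnor sequence~\cite[IX.3.1]{bk}, their homotopy limit is weakly contractible.
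\end{proof}

Together with Proposition~\ref{propnec}, this gives the converse we were looking for.

\begin{Thm}\label{thmmain}
For all $b$, $m$ and $n$ there is an integer $K$ with the following property. Let $G$ be discrete, and let $M$ be a cocompact proper smooth $G$-manifold of dimension $m$ which satisfies the dimension hypothesis. Let $f$ be a family of $G$-maps of a bundle with fiber $M$ over a CW-complex $B$ of dimension at most $b$. Then $f$ is $G$-homotopic over $B$ to a family without $n$-periodic points if and only if it has a formal deformation of order $K$.
\end{Thm}

\begin{proof}
Necessity is Proposition~\ref{propnec}. For sufficiency put $K_{b+1}=1$ and $K_j=c_0(j+K_{j+1})$, and let $K=K_0$. Suppose that we have a section of the bundle with fiber $\cT_{K_j}$ which takes values in $\cF$ over the $(j-1)$-skeleton. Trivialize the bundle over each $j$-cell, apply Theorem~\ref{thmconv}, and extend the homotopy over $B$. We obtain a section with fiber $\cT_{K_{j+1}}$ which takes values in $\cF$ over the $j$-skeleton. After the step $j=b$, the projections of these homotopies to $\cT_0=\cE$ deform $f$ into $\cF$.
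\end{proof}

We end with an application of ordinary obstruction theory to the tower.

\begin{Cor}
Let $M$ be a closed simply connected smooth manifold of dimension at least $7$, and let $\cF$ be the space of self-maps of $M$ without $n$-periodic points. Then $\pi_j(\cF,f)$ is finitely generated for all $j\geq2$ and $f\in\cF$.
\end{Cor}

\begin{proof}
By Theorem~\ref{thmconv}, $\pi_j(\cF,f)$ injects into $\pi_j(\cT_K,f)$ for large $K$. After triangulating $M$, the space $\cW_K$ is the quotient of a compact semialgebraic set by a closed semialgebraic equivalence relation. Hence it is semialgebraic~\cite{brumfiel}. Choose a finite triangulation of $\cW_K$ such that the number of points in the support and the number of active points are constant on each open simplex.

Over an open simplex, the spaces of maps avoiding $Y(w^{-1}(1))$ form a fiber bundle, as one sees by conjugating with isotopies of $M$. Consider the fiber belonging to an active set $C$. It is the preimage, under the evaluation fibration $\cE\to M^C$, of the complement of a compact subpolyhedron of codimension at least $7$. This complement is simply connected and has the homotopy type of a finite complex, as does $M$. By Serre's finiteness theorem, the homotopy groups of our fiber are finitely generated in degrees $\geq2$.

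Now build $\cW_K$ by adding one simplex $\Delta$ at a time. A sphere of sections which is null-homotopic over the previous subcomplex can be deformed to be constant near that subcomplex, since the conditions are open. So the kernel of restriction on $\pi_j$ is a quotient of $\pi_{j+\dim\Delta}$ of the fiber over $\Delta$. By induction, $\pi_j(\cT_K,f)$ is finitely generated.
\end{proof}

\end{document}
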